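\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,parskip}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Mof}[2]{M_{#1}^{(#2)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Move}{\mathrm{Move}}

\title{The Exact Movement Complexity of Sorting: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two heads walk on a $d$-dimensional grid that holds $n$ keys. They must sort the keys in $r$ rounds of
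comparisons, and they pay only for the distance walked. Wang proved that the optimal expected cost is within a
polylogarithmic factor of $n^{\beta}$, for $\beta=1+D^{r-1}/(D^{r}-(D-1)^{r})$ with $D=2d$, and conjectured that
it is within a constant factor. We give a short, self-contained proof of Wang's theorem that also proves the
conjecture. For finite $r$, the algorithm applies one sampling rule $r$ times, and the lower bound sums one
inequality over the $r$ rounds. Neither argument distinguishes between dimensions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A machine that reads its input through moving heads cannot compare two keys until it has reached both. The
distance traveled can then far exceed the number of comparisons, as the lower bounds for off-line Turing
machines with one worktape show~\cite{DMS91}. A different restriction, studied since Valiant~\cite{Val75}, is
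that comparisons must be chosen in a few batches, each before any of its answers is known.

Wang~\cite{Wan26} recently combined the two. In that model, $n=m^{d}$ keys sit at the points of $[m]^{d}$, and two
heads compare the keys on which they stand. An algorithm has $r$ rounds. In each it fixes a walk for the heads
and then learns the results of all comparisons along this walk. It may use randomness but may never err. Its
cost is the expected number of steps on a worst input, and $\Mof{r}{d}(n)$ denotes the optimal cost.

Wang found the exponent of $\Mof{r}{d}(n)$ for all $d$ and $r$, and its order of growth when $d=1$, $r\le2$, or
$r=\infty$. The proof splits into several cases. For finite $r$, the upper bound has separate analyses for the
line and, in higher dimensions, for $r\le2$, $r=3$, and $r\ge4$. The lower bound treats $r\le2$ and $r\ge3$
separately, and it needs a further clustering argument to be tight on the line.

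\paragraph{Problem.}
Find one argument for all dimensions and round budgets, and decide whether the remaining logarithmic factors are
necessary.

\subsection{Our Results}
\label{subsec:results}

We give such an argument, and it loses only constant factors.

\begin{theorem}[Exact Movement Complexity]
\label{thm:main}
Let $d\ge1$ and $r\in\{1,2,\dots\}\cup\{\infty\}$ be fixed. With $D=2d$, define
\[
  \beta_{r}^{(d)}=1+\frac{D^{r-1}}{D^{r}-(D-1)^{r}}\quad(r<\infty),
  \qquad \beta_{\infty}^{(d)}=1+\frac1D .
\]
Then $\Mof{r}{d}(n)=\Theta\bigl(n^{\beta_{r}^{(d)}}\bigr)$. In every case an explicit polynomial-time algorithm
achieves this bound, and it uses no randomness when $r=1$ or $r=\infty$.
\end{theorem}

This contains the main theorem of Wang~\cite[Theorem~1.1]{Wan26} and proves Conjecture~8.1 of the same paper.
Table~\ref{tab:bounds} compares the bounds. The proof relies on no result of~\cite{Wan26} or of any other paper.
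It does reuse several ideas, which Section~\ref{subsec:related} lists.

\begin{table}[!htb]
\centering
\caption{Bounds on $\Mof{r}{d}(n)$ up to constant factors, with $\beta=\beta_{r}^{(d)}$.}
\label{tab:bounds}
\smallskip
\begin{tabular}{l|ccc}
\toprule
Range & Lower~\cite{Wan26} & Upper~\cite{Wan26} & Theorem~\ref{thm:main}\\
\midrule
$d=1$, or $r\le2$, or $r=\infty$ & $n^{\beta}$ & $n^{\beta}$ & $n^{\beta}$\\
$d\ge2$ and $r=3$ & $n^{\beta}/\log n$ & $n^{\beta}$ & $n^{\beta}$\\
$d\ge2$ and $4\le r<\infty$ & $n^{\beta}/\log n$ & $n^{\beta}\log^{2}n$ & $n^{\beta}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Overview}
\label{subsec:overview}

We first explain the exponent informally. Suppose that the keys of a random input have been split into $s$ equal
classes of consecutive ranks. The pairs of keys in a common class form a set of density $1/s$ in $[m]^{D}$, so
the heads need about $s^{1/D}$ steps per pair. Splitting further into $s'$ classes takes about $s'/s$ such pairs
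per key. With a budget of $K$ steps per key, one round therefore leads from $s$ to
\[
  s'=K\,s^{1-1/D}.
\]
Sorting means getting from $s=1$ to $s=n$, and $r$ rounds do so exactly when $nK=n^{\beta_{r}^{(d)}}$. Both of
our bounds follow this recurrence, and both treat the first and last rounds like all the others.

\paragraph{The Algorithm.}
As in~\cite{Wan26}, a round selects random cubes of the grid and makes all their keys pivots. The natural side for
these cubes is $h=s^{1/D}$. On a worst input the keys of a cube may have nearly equal ranks, so the round also
selects cubes of each smaller dyadic side $y$. Our simplification lies in how the heads serve them. While one
head stays near a selected cube of side $y$, the other sweeps the grid in strides of $h^{2}/y$. The cost of the
sample is then bounded by a multiple of its rate divided by $y$. So the rates can simply be proportional to $y$,
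and a single weighted sum records all that the next round needs. This replaces the recursively defined profiles
of~\cite[Section~6.3]{Wan26}, as well as the special cases.

\paragraph{The Lower Bound.}
We take independent uniform keys in $[0,1)$. For round $j$ we cut this interval into $s_{j}$ equal parts, where
$s_{j}$ follows the recurrence, and we call a key \emph{exposed} if the round compares it with another key of its
part. Keys of adjacent ranks must be compared, so on average at least half of the keys are exposed at some time.
Until a key is exposed, it can be moved within its current part without the algorithm noticing. Together with a
bound on the number of same-part pairs along a walk, this shows that each newly exposed key costs $\Omega(K)$
steps on average, in whichever round it happens.

\paragraph{Removing the Logarithms.}
In the algorithm, $h$ grows by a power of $n$ from round to round. This leaves room to divide the rates of all
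sides $y<h$ by $\log n$, after which their cost bounds add up to at most that of side $h$. In the lower bound, we
take a union bound over walks of length about $s^{1/D}\log n$. At this length the best walk meets only
$O(\log n)$ same-part pairs, so the logarithm ends up as an additive term.

Section~\ref{sec:prelims} fixes the model and the parameters. Section~\ref{sec:geometry} proves the estimate on
walks, Section~\ref{sec:lb} the lower bound, and Section~\ref{sec:ub} the upper bound.

\subsection{Related Work}
\label{subsec:related}

The closest work is~\cite{Wan26}, which contains the only earlier proof known to us. The model, the exponent, and
the scales (up to a change of variables) come from there. So do the ingredients of our sampling algorithm:
selecting cubes of many sizes, the dispersion and its waiting-time estimate (Lemma~5.8 there), the depth-first
tour (Lemma~6.6), and the count of occupied boxes (Lemma~6.7). Wang also uses sweeps at a single stride on the
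line. We add the stride $h^{2}/y$, the explicit rates, and the invariant of Lemma~\ref{lem:dispersion}.

Our lower bound keeps Wang's plan of multiplying a density estimate by a conditional collision probability
(Lemmas~3.4, 4.8, and~4.9 there). The observation that a small region holds boundedly many keys of one class
appears in Wang's Lemma~3.4, and a first-moment count over logarithmically many nearby pairs appears, for the
line, in Lemma~4.14. Counting only forests along a walk makes this count short and valid in every dimension.
Independent keys remove the need for revealed labels and heavy blocks, and counting exposed keys removes the
separate treatment of the last round.

The other tools are classical. Random pivots for sorting in rounds appear in~\cite{Rei85,AAV86}, and the bound for
a tour through given points of a cube goes back to Few~\cite{Few55}. Bounding what a path can collect by a union
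bound is standard for greedy lattice animals and greedy paths~\cite{CGGK93,GM08}. For $r=\infty$ we follow Wang in
merging over nested boxes. Our merge quarters a monotone matrix and tests corners, in the manner of Frederickson
and Johnson~\cite{FJ84}.

\section{Preliminaries}
\label{sec:prelims}

We recall the model and choose one sequence of scales, which serves both bounds.

\subsection{The Model}

\begin{definition}[The Movement Model~\cite{Wan26}]
Let $m\ge2$, $[m]=\{1,\dots,m\}$, $n=m^{d}$, and $D=2d$.
\begin{enumerate}
  \item \emph{Input and output.} An input assigns the ranks $1,\dots,n$ bijectively to the points of $[m]^{d}$,
        which we call \emph{keys}. The task is to list the keys by rank.
  \item \emph{Routes.} A \emph{configuration} is a pair $(u,v)$ of keys, giving the locations of the two heads.
        We view it as a point of the \emph{comparison grid} $[m]^{D}$. A \emph{route} is a walk in this grid with
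        steps of $\ell_{1}$ length $1$, and its \emph{movement} is its number of steps.
  \item \emph{Rounds.} In each of $r$ rounds, the algorithm uses its coins and all earlier outcomes to choose a
        route. The route begins where the previous one ended, or at $(1,\dots,1)$ in round $1$. Afterwards the
        algorithm learns the \emph{outcome} at every configuration $(u,v)$ of the route, namely whether $u$ has
        smaller rank than $v$. It has no other access to the input.
  \item \emph{Cost.} The output must be correct for all inputs and all coins. Let $\Move$ be the total movement.
        Then $\Mof{r}{d}(n)$ is the infimum, over $r$-round algorithms, of the maximum of $\E[\Move]$ over inputs,
        and $\Mof{\infty}{d}(n)=\inf_{r}\Mof{r}{d}(n)$.
\end{enumerate}
\end{definition}

A \emph{cell} is a set $\{u,v\}$ of two distinct keys. A route \emph{visits} this cell, or \emph{compares} $u$ with
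$v$, if it contains $(u,v)$ or $(v,u)$.

\paragraph{Notation.}
We write $\beta=\beta_{r}^{(d)}$, $q=1-1/D$, and $\log=\log_{2}$. Hidden constants may depend on $d$ and on a fixed
finite $r$, and $n$ is assumed large in terms of the same parameters. A subscript $d$, as in $O_{d}$, means that
both the constant and the threshold for $n$ depend on $d$ alone.

\subsection{The Scale Schedule}

Let $r$ be finite and put $K=n^{\beta-1}$. Define $t_{0}=1$ and $t_{j}=K\,t_{j-1}^{\,q}$ for $1\le j\le r$. Let
$h_{j}$ be the largest power of two with $h_{j}^{D}\le t_{j}$, and let $s_{j}=h_{j}^{D}$.

\begin{lemma}
\label{lem:schedule}
We have $s_{0}=1$, $s_{1}\ge n^{1/D}$, and $n/2^{D}<s_{r}\le n$. For $1\le j\le r$, the integer $s_{j-1}$ divides
$s_{j}$, and
\[
  s_{j}=\Theta\bigl(K\,s_{j-1}^{\,q}\bigr),\qquad h_{j}\ge h_{j-1}\log^{2}n .
\]
\end{lemma}

\begin{proof}
The recurrence gives $t_{j}=K^{1+q+\dots+q^{j-1}}$. Since $\beta-1=1/(1+q+\dots+q^{r-1})>1/D$, we have $t_{r}=n$,
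and $t_{1}$ exceeds $n^{1/D}$ by a fixed positive power of $n$. The ratio $t_{j}/t_{j-1}=K^{q^{j-1}}$ is also a
fixed positive power of $n$. All claims follow, because $s_{j}$ is a power of two with
$t_{j}/2^{D}<s_{j}\le t_{j}$.
\end{proof}

\section{Geometry of the Comparison Grid}
\label{sec:geometry}

The lower bound needs one geometric fact. Color the keys at random with $s$ colors, and call a cell
\emph{monochromatic} if its keys have the same color. Then even a route chosen with full knowledge of the colors
needs about $s^{1/D}$ steps per monochromatic cell.

\begin{lemma}
\label{lem:density}
Let $s$ be an integer with $s=1$ or $n^{1/D}\le s\le n$, and color the keys independently and uniformly with $s$
colors. Consider a route that depends arbitrarily on the coloring. Let $L$ be its movement and $Y$ the number of
distinct monochromatic cells that it visits. Then
\[
  \E[Y]=O_{d}\bigl(s^{-1/D}\,\E[L]+\log n\bigr).
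\]
\end{lemma}

\begin{proof}
If $s=1$, use $Y\le L+1$. Otherwise let $\ell=\lfloor s^{1/D}/9\rfloor\ge1$ and $k=\lceil4\log n\rceil$, and call a
route \emph{short} if its movement is at most $k\ell$. The \emph{graph} of a route has as vertices the keys on
which a head stands at some time, and as edges the monochromatic cells visited. We show that each of the
following statements fails with probability at most $n^{-2}$.

\emph{(a) No graph of a short route contains a forest with $k$ edges.} Such a forest gives a sequence of
configurations $\xi_{0},\xi_{1},\dots,\xi_{k}$: the start of the route, followed by the first visits to the $k$
edges in order of time. The differences $\xi_{i}-\xi_{i-1}$ form a vector $\sigma\in\mathbb{Z}^{Dk}$ with
$\lVert\sigma\rVert_{1}\le k\ell$. The number of such vectors is at most
\[
  \sum_{\sigma\in\mathbb{Z}^{Dk}}e^{\,k-\lVert\sigma\rVert_{1}/\ell}
   =e^{k}\Bigl(1+\frac{2}{e^{1/\ell}-1}\Bigr)^{Dk}
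   \le\bigl(e\,(3\ell)^{D}\bigr)^{k}
   \le\Bigl(\frac{e\,s}{3^{D}}\Bigr)^{k}
   \le\Bigl(\frac s2\Bigr)^{k}.
\]
If $k$ fixed cells form a forest, they are all monochromatic with probability exactly $s^{-k}$. There are $n^{2}$
choices of $\xi_{0}$, so (a) fails with probability at most $n^{2}2^{-k}\le n^{-2}$.

\emph{(b) No graph of a short route has a component with more than $\Delta=15D$ vertices.} The vertices lie within
distance $k\ell$ of the two starting locations. So $\xi_{0}$ determines a set of at most
$2(2k\ell+1)^{d}=O_{d}(\sqrt s\,\log^{d}n)$ keys containing them all, and for large $n$ this number is at most
$s^{2/3}$. If (b) fails, one of these $n^{2}$ sets contains $\Delta+1$ keys of one color. This has probability at
most
\[
  n^{2}\,\bigl(s^{2/3}\bigr)^{\Delta+1}s^{-\Delta}\le n^{3}s^{-\Delta/3}\le n^{-2}.
\]

Suppose that (a) and (b) hold. A component with $t\le\Delta$ vertices has at most $\Delta(t-1)$ edges, and its
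spanning trees have $t-1$. Hence the graph of every short route has at most $\Delta k$ edges. Our route can be cut
into at most $1+L/(k\ell)$ short routes, so $Y\le\Delta(k+L/\ell)$. Since always $Y\le n^{2}$, the event that (a) or
(b) fails adds at most $2$ to $\E[Y]$.
\end{proof}

\section{The Lower Bound}
\label{sec:lb}

We now derive the lower bound from Lemma~\ref{lem:density}.

\begin{theorem}[Lower Bound]
\label{thm:lb}
For all fixed $d\ge1$ and $r\in\{1,2,\dots\}\cup\{\infty\}$, we have $\Mof{r}{d}(n)=\Omega(n^{\beta})$.
\end{theorem}

Give every key $u$ an independent uniform value $U_{u}\in[0,1)$, and rank the keys by value, breaking ties in a
fixed way. For an integer $s$, the colors $\lfloor sU_{u}\rfloor$ are independent and uniform, and the keys of each
color have consecutive ranks. By averaging over the coins, as in Yao's principle~\cite{Yao77}, it is enough to
bound $\E[\Move]$ on this input for a deterministic algorithm that is always correct. Fix such an algorithm, and
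let $L_{j}$ be its movement in round $j$.

\subsection{Forced Comparisons}

Correctness enters only through the following standard fact.

\begin{observation}
\label{obs:adjacent}
Any two keys of adjacent ranks are compared in some round.
\end{observation}

\begin{proof}
Swapping their ranks affects no comparison except the one between them. If that one is never made, the algorithm
behaves identically on the two inputs, and one of its outputs is wrong.
\end{proof}

\subsection{Adaptive Rounds}

Let $r$ be finite. The \emph{level-$j$ color} of $u$ is $c_{j}(u)=\lfloor s_{j}U_{u}\rfloor$, for $0\le j\le r$.
Since $s_{j-1}$ divides $s_{j}$, the color at one level determines the colors at all lower levels.

\begin{definition}[Exposed Keys]
A key $u$ is \emph{exposed in round $j$} if this round compares it with a key $v\ne u$ such that
$c_{j}(u)=c_{j}(v)$. Let $X_{j}$ be the number of keys exposed in round $j$ and in no earlier round. Let $Y_{j}$ be
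the number of cells visited in round $j$ that are monochromatic at level $j-1$.
\end{definition}

\begin{lemma}
\label{lem:exposure}
For $1\le j\le r$, we have $\E[X_{j}]\le2\,(s_{j-1}/s_{j})\,\E[Y_{j}]$.
\end{lemma}

\begin{proof}
The idea is to resample a single key. For distinct keys $u$ and $v$, let $A_{uv}$ be the event that $u$ is not
exposed before round $j$, that round $j$ compares $u$ with $v$, and that $c_{j-1}(u)=c_{j-1}(v)$.

Suppose that $A_{uv}$ holds, and replace $U_{u}$ by any value with the same level-$(j-1)$ color. All colors at
levels below $j$ stay the same. If a round $i<j$ compared $u$ with a key $w\ne u$, then $c_{i}(u)\ne c_{i}(w)$,
because $u$ was not exposed. These two colors decide the comparison, so its outcome stays the same. Comparisons
not involving $u$ are unaffected. By induction on the rounds, the routes of rounds $1,\dots,j$ stay the same, and
therefore $A_{uv}$ still holds.

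Thus $A_{uv}$ is determined by $c_{j-1}(u)$ and the values $U_{w}$ with $w\ne u$. Given these, $c_{j}(v)$ is fixed
and $c_{j}(u)$ is uniform over $s_{j}/s_{j-1}$ colors. Hence
\[
  \Pr\bigl[A_{uv}\text{ and }c_{j}(u)=c_{j}(v)\bigr]\le\frac{s_{j-1}}{s_{j}}\,\Pr[A_{uv}].
\]
Sum over all ordered pairs $(u,v)$. For every key $u$ counted by $X_{j}$, the event on the left holds for some $v$.
On the right, at most $2Y_{j}$ of the events $A_{uv}$ hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
First let $r$ be finite. Since $s_{r}\le n$, a given key $u$ is alone in its level-$r$ color with probability at
most $(1-1/n)^{n-1}\le1/2$. If it is not alone, then a key of adjacent rank shares its color at level $r$, and so
at every level. By Observation~\ref{obs:adjacent}, $u$ is then exposed in some round. Now apply
Lemma~\ref{lem:exposure}, then Lemma~\ref{lem:density} with $s=s_{j-1}$, and then Lemma~\ref{lem:schedule}:
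\[
  \frac n2\le\sum_{j=1}^{r}\E[X_{j}]
   =O\Bigl(\sum_{j=1}^{r}\frac{s_{j-1}^{\,q}}{s_{j}}\,\E[L_{j}]+\log n\Bigr)
   =O\Bigl(\frac{\E[\Move]}{K}+\log n\Bigr).
\]
It follows that $\E[\Move]=\Omega(nK)=\Omega(n^{\beta})$.

For $r=\infty$, let the algorithm have any number of rounds, and use $s=\lfloor n/2\rfloor$ colors. Along the rank
order the color changes at most $s-1$ times, so at least $n-s\ge n/2$ cells of adjacent ranks are monochromatic. By
Observation~\ref{obs:adjacent}, the concatenation of all routes visits each of them. Lemma~\ref{lem:density} gives
$\E[\Move]=\Omega_{d}(n^{1+1/D})$, uniformly in the number of rounds.
\end{proof}

\section{Routing and the Sampling Algorithm}
\label{sec:ub}

This section proves the upper bounds. Section~\ref{subsec:routing} constructs the routes,
Section~\ref{subsec:adaptive} treats $r=\infty$, and Section~\ref{subsec:sampling} treats every finite $r$.

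\subsection{Routing}
\label{subsec:routing}

A \emph{side} is one of the numbers $1,2,4,\dots$. The letters $x,y,z$ always denote sides, also in sums. Cutting
each axis after every multiple of $x$ partitions $[m]^{d}$ into \emph{$x$-cubes}, which may be truncated at the
boundary. These partitions are nested, and for $x\le m$ there are at most $2^{d}n/x^{d}$ cubes. An \emph{$x$-box} is
a product of two $x$-cubes. For a set $W$ of configurations, $N_{x}(W)$ is the number of $x$-boxes that meet $W$.

\begin{lemma}
\label{lem:route}
Let $W$ be a set of configurations. In each case below, a route that contains $W$ and has the stated movement can
be computed in polynomial time.
\begin{enumerate}[label=\textup{(\roman*)}]
  \item If $W$ and the starting configuration lie in one $z$-box, the route returns to its start and has movement
        $O_{d}\bigl(\sum_{x\le z}xN_{x}(W)\bigr)$. This is $O_{d}\bigl(z|W|^{q}\bigr)$.
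  \item If $z\le m$ and at most $k$ of the $z$-cubes contain a key $v$ with $(u,v)\in W$ for some $u$, then from any
        start the movement is $O_{d}\bigl(k\,n\,z^{1-d}+\sum_{x\le z}xN_{x}(W)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), nothing is to be done if $z=1$ or $W=\emptyset$. Otherwise, for each $(z/2)$-box that meets $W$, walk to it,
tour it recursively, and walk back. Each $x$-box meeting $W$ accounts for at most $4Dx$ steps, which gives the
first bound. For the second, put $\theta=z|W|^{-1/D}$. Use $N_{x}(W)\le|W|$ for $x\le\theta$ and
$N_{x}(W)\le(z/x)^{D}$ for $x>\theta$. As $D\ge2$, each of the two geometric sums is at most
$2\theta|W|=2z|W|^{q}$.

In (ii), take these at most $k$ cubes $J$ one at a time. Bring the second head to $J$ and the first head to a
corner of the grid, in $O_{d}(m)$ steps. Then lead the first head through all $z$-cubes $I$ in serpentine order, so
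that consecutive cubes are adjacent. This takes $O_{d}(z\cdot n/z^{d})$ steps, which absorbs the previous term
because $m\le nz^{1-d}$. On reaching each box $I\times J$, insert the closed route of (i) for $W\cap(I\times J)$.
Every $x$-box with $x\le z$ lies in one $z$-box, so the inserted routes have total movement
$O_{d}\bigl(\sum_{x\le z}xN_{x}(W)\bigr)$.
\end{proof}

\subsection{The Fully Adaptive Bound}
\label{subsec:adaptive}

\begin{proposition}
\label{prop:adaptive}
A deterministic polynomial-time algorithm sorts in polynomially many rounds with movement $O_{d}(n^{1+1/D})$.
\end{proposition}

\begin{proof}
We first merge two disjoint sorted lists that lie in an $x$-cube, with both heads starting in that cube. Each list
has at most $N=x^{d}$ keys. Consider the matrix whose entry $(i,j)$ is $1$ if the $i$-th key of the first list is
smaller than the $j$-th key of the second, and $0$ otherwise. Its entries are nondecreasing upward and to the
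right. For $0\le t\le\log N$, cut its rows and columns after every multiple of $N/2^{t}$, forming the \emph{blocks
of depth $t$}. A block is \emph{mixed} if it contains both values. Its lower left and upper right entries tell
whether it is mixed, and they determine it if it is not. Each antidiagonal of blocks has at most one mixed block,
since a $1$ in one block forces all blocks above and to the right of it to consist of ones. So fewer than
$2^{t+1}$ blocks of depth $t$ are mixed.

Use one round for each depth $t$, in increasing order. It reads these two corners of every block of depth $t$ that
lies in a mixed block of depth $t-1$, or of the whole matrix if $t=0$. These are at most $8\cdot2^{t}$
configurations, so Lemma~\ref{lem:route}(i) visits them with movement $O_{d}(x\,2^{qt})$. Blocks of depth $\log N$
are single entries, so in the end the whole matrix is known. The merge has movement
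$O_{d}(xN^{q})=O_{d}(x^{d+1/2})$.

To sort an $x$-cube with $x\ge2$, sort its at most $2^{d}$ subcubes of side $x/2$ recursively, and then merge every
two of the resulting lists. Walking between subcubes takes $O_{d}(x)$ steps, so the movement satisfies
$T(x)\le2^{d}\,T(x/2)+O_{d}(x^{d+1/2})$, with $T(1)=0$. Hence $T(x)=O_{d}(x^{d+1/2})$. For the side $x$ with
$m\le x<2m$, this is $O_{d}(n^{1+1/D})$. There are $O_{d}(n)$ merges, each with $O_{d}(\log n)$ rounds.
\end{proof}

\subsection{The Sampling Algorithm}
\label{subsec:sampling}

Let $r$ be finite and fix an input. All expectations are now over the coins. The algorithm maintains a set of
\emph{pivots}, initially empty, and knows how every pivot compares with every other key.

\begin{definition}[Segments and Dispersion~\cite{Wan26}]
A \emph{segment} is a maximal set of keys of consecutive ranks that contains no pivot. Let $G_{v}$ be the segment of
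$v$, with $G_{v}=\emptyset$ if $v$ is a pivot. Let $\nu_{x}(v)$ be the number of $x$-cubes that meet $G_{v}$. The
\emph{dispersion} at side $x$ is $S_{x}=\sum_{v}\nu_{x}(v)$.
\end{definition}

Let $\lambda$ be the power of two with $\log n\le\lambda<2\log n$. For every $j$, at most $\lambda$ sides are smaller
than $h_{j}$. Algorithm~\ref{alg:sampling} uses the same rule in every round.

\begin{algorithm}[!htb]
\caption{Sorting in $r$ rounds}
\label{alg:sampling}
\begin{algorithmic}[1]
\FOR{$j=1,\dots,r$}
  \STATE Let $h=h_{j-1}$ and $p=s_{j}/s_{r}$. Let $p_{h}=p$, and let $p_{y}=py/(h\lambda)$ for the sides $y<h$.
  \STATE For every side $y\le h$, select each $y$-cube with probability $p_{y}$, all independently.
  \STATE Let $W_{y}=\{(u,v): v\text{ lies in a selected $y$-cube and }u\in G_{v}\}$.
  \STATE As the route of round $j$, visit the sets $W_{y}$ in turn by Lemma~\ref{lem:route}(ii), with $z=h^{2}/y$.
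  \STATE Make all keys of all selected cubes pivots.
\ENDFOR
\STATE Output the keys in rank order.
\end{algorithmic}
\end{algorithm}

The routes are well defined: $h^{2d}\le n=m^{d}$, so $y\le h\le z\le h^{2}\le m$. The algorithm knows the segments,
because two keys that are not pivots share a segment exactly when they compare in the same way with every pivot. A
new pivot is compared with its whole segment, and the old pivots give its order relative to all other keys. In
round $r$ we have $p=1$, so every key becomes a pivot. The output is therefore always correct.

The cost of a round depends on the earlier rounds only through the following estimate.

\begin{lemma}
\label{lem:dispersion}
Let $0\le j<r$. After $j$ rounds, every side $z\ge h_{j}$ satisfies
\[
  \sum_{x\le z}x\,\E[S_{x}]\le\frac{12\,z\,n^{2}}{s_{j}} .
\]
\end{lemma}

\begin{proof}
For $j=0$, use $S_{x}\le n^{2}$. For $j\ge1$, let $h$, $p$, and $p_{y}$ be the parameters of round $j$.

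Fix a key $v$ and a side $y\le h$. Go through the keys in increasing rank, beginning with $v$, and list their
$y$-cubes in order of first appearance. This list depends only on the input. The keys of $G_{v}$ from $v$ upward
meet an initial part of the list, and no cube that they meet was selected in round $j$. So they meet $t$ or more
cubes with probability at most $(1-p_{y})^{t}$, and at most $1/p_{y}$ cubes in expectation. The same holds from $v$
downward. Summing over $v$ gives $\E[S_{y}]\le2n/p_{y}$.

Each of the at most $\lambda$ sides $x<h$ thus has $x\,\E[S_{x}]\le2nh\lambda/p$. For $x\ge h$ the partitions are
nested, so $\E[S_{x}]\le\E[S_{h}]\le2n/p$. Altogether,
\[
  \sum_{x\le z}x\,\E[S_{x}]\le\frac{2n}{p}\,\bigl(h\lambda^{2}+2z\bigr).
\]
By Lemma~\ref{lem:schedule}, $p\ge s_{j}/n$ and $h\lambda^{2}\le4h_{j}\le4z$.
\end{proof}

\begin{theorem}[Upper Bound]
\label{thm:ub}
For all fixed $d\ge1$ and finite $r\ge1$, Algorithm~\ref{alg:sampling} has expected movement $O(n^{\beta})$ on every
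input.
\end{theorem}

\begin{proof}
We bound the cost of one side $y\le h$ in one round $j$, and then sum. Let $z=h^{2}/y$, and let $\nu_{x}$ and
$S_{x}$ refer to the start of the round.

The first term of Lemma~\ref{lem:route}(ii) pays for the sweeps. Since $y\le z$, we may take for $k$ the number of
selected $y$-cubes, whose expectation is $O(p_{y}n/y^{d})$. As $(yz)^{d}=h^{D}=s_{j-1}$,
\[
  \E\bigl[k\,n\,z^{1-d}\bigr]=O\Bigl(\frac{p_{y}\,z\,n^{2}}{(yz)^{d}}\Bigr)
   =O\Bigl(\frac{p_{y}\,z\,n^{2}}{s_{j-1}}\Bigr).
\]
The second term pays for the detours. A key $v$ lies in a selected $y$-cube with probability $p_{y}$, independently
of the earlier rounds. In that case it contributes to $W_{y}$ the set $G_{v}\times\{v\}$, which meets $\nu_{x}(v)$
of the $x$-boxes. Hence $\E[N_{x}(W_{y})]\le p_{y}\,\E[S_{x}]$. Since $z\ge h_{j-1}$, Lemma~\ref{lem:dispersion}
gives
\[
  \sum_{x\le z}x\,\E[N_{x}(W_{y})]\le\frac{12\,p_{y}\,z\,n^{2}}{s_{j-1}} .
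\]
The product $p_{y}z$ equals $ph$ for $y=h$, and it equals $ph/\lambda$ for each of the at most $\lambda$ smaller
sides. So these products sum to at most $2ph$. By Lemma~\ref{lem:schedule}, round $j$ has expected movement
\[
  O\Bigl(\frac{p\,h\,n^{2}}{s_{j-1}}\Bigr)=O\Bigl(\frac{n\,s_{j}}{s_{j-1}^{\,q}}\Bigr)=O(nK)=O(n^{\beta}),
\]
and there are $r$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:lb} gives the lower bound in all cases. It is matched by Proposition~\ref{prop:adaptive} for
$r=\infty$ and by Theorem~\ref{thm:ub} for finite $r$. Every rate in Algorithm~\ref{alg:sampling} has the form
$2^{-i}$ with $i=O(\log n)$, so the algorithm runs in polynomial time with fair coins. For $r=1$ its only side is
$h_{0}=1$ and its only rate is $1$, so it is deterministic.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} gives the order of $\Mof{r}{d}(n)$ for all fixed $d$ and $r$. Wang showed that any fixed number
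$k\ge2$ of heads has the same complexity as two heads, up to a factor depending on $d$, $r$, and
$k$~\cite[Proposition~7.1]{Wan26}. So the order is $n^{\beta}$ for $k$ heads as well.

Our proof leaves two questions unanswered. For $2\le r<\infty$ the algorithm is randomized, and we do not know
whether a deterministic one can match it. We have also kept $r$ fixed, so we do not determine how fast $r$ must grow
with $n$ for the movement to reach $O(n^{1+1/D})$.

\begin{thebibliography}{CGGK93}

\bibitem[AAV86]{AAV86}
N.~Alon, Y.~Azar, and U.~Vishkin.
Tight complexity bounds for parallel comparison sorting.
In \emph{Proc.\ 27th FOCS}, pages 502--510, 1986.

\bibitem[CGGK93]{CGGK93}
J.~T. Cox, A.~Gandolfi, P.~S. Griffin, and H.~Kesten.
Greedy lattice animals I: Upper bounds.
\emph{Ann.\ Appl.\ Probab.}, 3(4):1151--1169, 1993.

\bibitem[DMS91]{DMS91}
M.~Dietzfelbinger, W.~Maass, and G.~Schnitger.
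The complexity of matrix transposition on one-tape off-line Turing machines.
\emph{Theoret.\ Comput.\ Sci.}, 82(1):113--129, 1991.

\bibitem[Few55]{Few55}
L.~Few.
The shortest path and the shortest road through $n$ points.
\emph{Mathematika}, 2:141--144, 1955.

\bibitem[FJ84]{FJ84}
G.~N. Frederickson and D.~B. Johnson.
Generalized selection and ranking: Sorted matrices.
\emph{SIAM J.\ Comput.}, 13(1):14--30, 1984.

\bibitem[GM08]{GM08}
J.-B. Gou\'er\'e and R.~Marchand.
Continuous first-passage percolation and continuous greedy paths model: Linear growth.
\emph{Ann.\ Appl.\ Probab.}, 18(6):2300--2319, 2008.

\bibitem[Rei85]{Rei85}
R.~Reischuk.
Probabilistic parallel algorithms for sorting and selection.
\emph{SIAM J.\ Comput.}, 14(2):396--409, 1985.

\bibitem[Val75]{Val75}
L.~G. Valiant.
Parallelism in comparison problems.
\emph{SIAM J.\ Comput.}, 4(3):348--355, 1975.

\bibitem[Wan26]{Wan26}
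S.~Wang.
The movement complexity of sorting.
arXiv:2611.01157, November 2026.

\bibitem[Yao77]{Yao77}
A.~C.-C. Yao.
Probabilistic computations: Toward a unified measure of complexity.
In \emph{Proc.\ 18th FOCS}, pages 222--227, 1977.

\end{thebibliography}

\end{document}
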